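\documentclass[11pt]{article}
\usepackage[total={6.25in,8.25in}]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,bm,xspace}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand{\pp}{\textsc{ProfilePacking}\xspace}
\newcommand{\firstfit}{\textsc{FirstFit}\xspace}
\newcommand{\hybrid}{\textsc{Hybrid}($\lambda$)\xspace}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}

\title{Online Bin Packing with Predictions: A Short Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online bin packing asks for an assignment of arriving items to as few bins as possible. For items of integer size and bins of capacity $k$, Angelopoulos, Kamali and Shadkami designed an algorithm, \pp, that is guided by predicted frequencies of the sizes. Their main theorem bounds its competitive ratio by $1+(2+5\epsilon)\eta k+\epsilon$, where $\eta$ is the $L_1$ error of the prediction. We give an elementary proof, about half a page long, of the stronger bound $1+\eta k+\epsilon$. The same argument covers their hybrid algorithms. We also make explicit a tie-breaking rule that the original proof uses tacitly, and show that the theorem is false if ties are broken adversarially.
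\end{abstract}

\section{Introduction}

Bin packing is one of the basic problems of combinatorial optimization: items of given sizes are to be distributed among as few bins as possible, without exceeding the common bin capacity. In the \emph{online} variant, each item must be assigned before the next one is seen. An online algorithm is judged by its \emph{competitive ratio}, which compares its number of bins with the offline optimum on long inputs.

An algorithm with \emph{predictions} also receives some unreliable information about the input \citep{LV18}. Its competitive ratio then depends on the prediction error. The ratio at zero error is called the \emph{consistency}, and the worst ratio over all errors is the \emph{robustness}. \citet{AKS23}, henceforth AKS, studied bin packing with integer sizes, capacity $k$, and a predicted frequency for each size. Their algorithm \pp packs a constant-size model of the input optimally, and uses copies of this packing as templates. Their main theorem (Theorem~3 in their paper) states that, for every $\epsilon\in(0,0.5]$ and for predictions of error $\eta$, its competitive ratio is at most
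\begin{equation}\label{eq:aks}
1+(2+5\epsilon)\eta k+\epsilon .
\end{equation}

\subsection{Contribution}

We give a short, self-contained proof that the competitive ratio is at most $1+\eta k+\epsilon$ (Theorem~\ref{th:main}). This implies~\eqref{eq:aks} for all the parameters that AKS allow. The idea is that each unit of error costs at most one bin. An item that arrives but was not predicted adds at most one bin to the output, and an item that was predicted but does not arrive adds at most one bin to the templates. The whole proof consists of Lemma~\ref{le:scale} and the three paragraphs that follow Theorem~\ref{th:main}.

The original proof begins with the error-free case. It pads an optimal packing until it splits into identical parts, compares one part with the template, and bounds the size of a part from below to turn additive losses into multiplicative ones. It then compares two executions of the algorithm, with correct and with erroneous predictions, and pays for the error twice. We keep two of its ideas: rounding the number of bins of each type, and counting the early templates separately from the later ones. The saving comes from rescaling the optimal packing \emph{directly to the size of the model}, by a factor that does not depend on the execution. As a result, there is no separate error-free case, no second execution, and no estimate of the size of a part. Overestimates and underestimates appear in two different inequalities, so the error is paid for once.

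One detail of the algorithm must be made precise. When an item has to start a bin, we take that bin from the oldest template that has a suitable one. The pseudocode of AKS leaves this choice open, but their proof relies on the early templates being used first. Section~\ref{sec:ties} shows that~\eqref{eq:aks} itself fails if the choice is adversarial.

The remaining sections give consequences of the proof. It applies to the hybrid algorithms of AKS (Section~\ref{sec:hybrid}) and to virtual machine placement, and it allows a model whose size is quadratic in $k$ (Section~\ref{sec:ext}).

\subsection{Related Work}

The closest work is that of AKS, and we know of no other proof of~\eqref{eq:aks}. \citet{BK24} adapted \pp to bin covering. Their consistency proof follows the same plan of splitting an optimal solution into identical parts, and their algorithm explicitly scans the templates from oldest to newest. Template packings also appear in stochastic bin packing; see \citet{ADKS22} and the references there. Those guarantees concern random inputs, whereas here the items and their order are adversarial.

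Describing a packing by the number of bins of each type goes back to the linear program of \citet{GG61}. Rounding these numbers up, at the cost of one bin per type, is a standard step in approximation schemes \citep{FL81}, and so is the use of basic solutions to limit the number of types \citep{KK82}. Lemma~\ref{le:scale} and Corollary~\ref{co:size} are applications of these known devices.

\section{Online Bin Packing: Model and Notation}

The bin capacity is a constant $k\in\mathbb Z^+$, and the input $\sigma$ is a sequence of $n\ge1$ items with sizes in $\{1,\dots,k\}$. We write $|A(\sigma)|$ for the number of non-empty bins used by an algorithm $A$, and $\opt(\sigma)$ for an optimal packing. The (asymptotic) competitive ratio of $A$ is $\limsup_{n\to\infty}\sup_{|\sigma|=n}|A(\sigma)|/|\opt(\sigma)|$. A bin holds at most $k$ items, so
\begin{equation}\label{eq:n}
n\le k\,|\opt(\sigma)| .
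\end{equation}
In particular, additive constants do not affect the competitive ratio.

The \emph{type} of a non-empty bin is the multiset of the sizes it contains. Let $\tau_k$ be the number of possible types. Bins with a single item show that $\tau_k\ge k$.

Let $n_x$ be the number of items of size $x$ in $\sigma$, and let $f_x=n_x/n$. The algorithm receives predictions $\bm{f'}=(f'_1,\dots,f'_k)\in[0,1]^k$, which need not sum to $1$. With $z^+=\max\{z,0\}$, the prediction error is
\[
\eta=\sum_x|f_x-f'_x|=\sum_x(f_x-f'_x)^+ +\sum_x(f'_x-f_x)^+ .
\]

\section{Profile Packing}\label{sec:pp}

We first recall the algorithm. Fix $\epsilon>0$ and an integer constant
\begin{equation}\label{eq:m}
m\ge k(\tau_k+k)/\epsilon .
\end{equation}
AKS take $m\ge3\tau_kk/\epsilon$, which satisfies~\eqref{eq:m}. The \emph{profile} is the multiset with $a_x=\lceil mf'_x\rceil$ items of each size $x$. The algorithm computes an optimal packing of the profile, say with $p$ bins. Note that $p\le\sum_xa_x\le km$. A \emph{profile group} is a copy of this packing in which each item is replaced by a \emph{placeholder}, a space reserved for one item of the same size. A bin counts as empty, and costs nothing, until it receives an actual item.

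\pp starts with one group, and serves an item of size $x$ by the first rule that applies.
\begin{enumerate}
\item If $a_x=0$, the item is \emph{special}. Special items are packed in bins of their own by \firstfit, that is, each goes to the first such bin with enough room.
\item If some non-empty bin has a free placeholder of size $x$, the item takes any such placeholder.
\item Otherwise, the item takes a placeholder of size $x$ in an empty bin, in the oldest group that has such a bin. If no group has one, a new group is opened first.
\end{enumerate}
We denote the resulting packing by $PP(\sigma,\bm{f'})$.

\subsection{Analysis of \pp}

We need one fact about offline packings: they can be rescaled by any factor at a constant loss.

\begin{lemma}\label{le:scale}
For any real $s\ge0$, a multiset with at most $\lceil sn_x\rceil$ items of each size $x$ can be packed in at most $s\,|\opt(\sigma)|+\tau_k$ bins.
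\end{lemma}

\begin{proof}
If $\opt(\sigma)$ has $y_t$ bins of type $t$, take $\lceil sy_t\rceil$ bins of that type. In total these are at most $s\,|\opt(\sigma)|+\tau_k$ bins. The number of places they offer for size $x$ is an integer that is at least $sn_x$, so it is at least $\lceil sn_x\rceil$.
\end{proof}

\begin{theorem}\label{th:main}
For any $\epsilon>0$, any input $\sigma$, and any predictions $\bm{f'}$ with error $\eta$,
\[
|PP(\sigma,\bm{f'})|\le(1+\eta k+\epsilon)\,|\opt(\sigma)|+km .
\]
Hence the competitive ratio of \pp is at most $1+\eta k+\epsilon$.
\end{theorem}

\begin{proof}
Let $g=\lceil n/m\rceil$. The first $g$ groups contain at most $gp$ bins. Charge every other non-empty bin to its first item. A charged item of size $x$ is preceded by at least $ga_x$ items of size $x$. This is trivial if $a_x=0$; otherwise, by rules 2 and 3, the item found all $ga_x$ placeholders of its size in the first $g$ groups occupied. Since $ga_x\ge nf'_x$, at most $n(f_x-f'_x)^+$ items of size $x$ are charged, and so
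\begin{equation}\label{eq:under}
|PP(\sigma,\bm{f'})|\le gp+n\sum_x(f_x-f'_x)^+ .
\end{equation}

To bound $p$, pack up to $\lceil mf_x\rceil$ profile items of each size $x$ using Lemma~\ref{le:scale} with $s=m/n$. At most $m(f'_x-f_x)^++1$ profile items of size $x$ remain, and we give each its own bin. As $p$ is optimal,
\begin{equation}\label{eq:over}
p\le\frac mn\,|\opt(\sigma)|+\tau_k+k+m\sum_x(f'_x-f_x)^+ .
\end{equation}

Finally, $gp\le\frac nm\,p+km$, so~\eqref{eq:under} and~\eqref{eq:over} give
\begin{equation}\label{eq:sum}
|PP(\sigma,\bm{f'})|\le|\opt(\sigma)|+\Bigl(\eta+\frac{\tau_k+k}{m}\Bigr)n+km .
\end{equation}
By~\eqref{eq:n} and~\eqref{eq:m}, the middle term is at most $(\eta k+\epsilon)\,|\opt(\sigma)|$.
\end{proof}

This completes the proof of~\eqref{eq:aks}. The next example shows that the coefficient $k$ of $\eta$ is within one of the best possible for this algorithm.

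\begin{example}
Let $k\ge3$, and choose $j\in\{1,\dots,m\}$ such that $k$ divides $m-j$. Set $f'_1=1$ and $f'_{k-1}=j/m$, with all other predictions zero. The profile can be packed with no unused space, and in only one way: $j$ bins of type $\{k-1,1\}$, and $(m-j)/k$ bins of $k$ unit items. Let $\sigma$ consist of $n$ unit items, where $km$ divides $n$. Then $\eta=j/m$ and $|\opt(\sigma)|=n/k$. The algorithm uses every bin of $n/m$ groups, so its cost is
\[
\frac nm\Bigl(j+\frac{m-j}{k}\Bigr)=\bigl(1+\eta(k-1)\bigr)\,|\opt(\sigma)| .
\]
\end{example}

\subsection{Choosing among Empty Bins}\label{sec:ties}

The preference for the oldest group in rule~3 is not needed when $\eta=0$. In that case $n_x\le ga_x$ for all $x$, so no item is special, group $g+1$ is never opened, and~\eqref{eq:under} holds however bins are chosen. For $\eta>0$, the proof of AKS uses such a preference when it attributes every item outside the early groups to the prediction error. We now show that no proof can cover arbitrary choices.

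\begin{theorem}\label{th:ties}
Let $k=3$, and suppose that in rule~3 an adversary may select any empty bin of an open group that has a placeholder of the right size. Then for all sufficiently large $m$, the bound~\eqref{eq:aks} fails for every $\epsilon\in(0,0.5]$.
\end{theorem}

\begin{proof}
Let $q=\lfloor m/5\rfloor$ and $\bm{f'}=(4q,q,1)/m$. The unique optimal packing of the profile has $q$ bins of type $\{2,1\}$, $q$ bins of type $\{1,1,1\}$, and one bin of type $\{3\}$. For an arbitrarily large integer $\ell$, let $\sigma$ consist of $4\ell$ items of size $3$, then $4q\ell$ items of size $1$, and then $q\ell$ items of size $2$. These items can be packed with no unused space, so $|\opt(\sigma)|=4\ell+2q\ell$.

After the items of size $3$, there are $4\ell$ open groups, and they contain $4q\ell$ empty bins of type $\{2,1\}$. The adversary sends each unit item to one of these bins. Rule~2 never intervenes, since each such bin has only one placeholder of size $1$. The cost is therefore at least $4\ell+4q\ell$, and the ratio is at least $(2q+2)/(q+2)$ for every $\ell$. This tends to $2$ as $m\to\infty$.

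On the other hand, $\bm{f'}$ and the true frequencies $(4q,q,4)/(5q+4)$ both tend to $(4/5,1/5,0)$, so $\eta\to0$. The bound~\eqref{eq:aks} is at most $1.5+13.5\,\eta$, which tends to $1.5$.
\end{proof}

\section{The Class of Hybrid Algorithms}\label{sec:hybrid}

To gain robustness, AKS combine \pp with an online algorithm $A$ that uses no predictions and has competitive ratio $c_A$. For $\lambda\in[0,1]$, their algorithm \hybrid runs the two components on disjoint sets of bins. When an item of size $x$ arrives, let $\mathtt{count}(x)$ be the number of earlier items of size $x$, and let $\mathtt{ppcount}(x)$ be the number of those that went to \pp. The item goes to \pp if a non-empty bin has a free placeholder of size $x$, or if $\mathtt{ppcount}(x)\le\lambda\cdot\mathtt{count}(x)$. Otherwise it goes to $A$.

\subsection{Analysis of \hybrid}

The following bound implies Theorem~5 of AKS. Unlike that theorem, it does not require $m$ to grow with the denominator of $\lambda$; condition~\eqref{eq:m} is enough.

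\begin{theorem}\label{th:hybrid}
For any $\epsilon>0$, any $\lambda\in[0,1]$, and any predictions with error $\eta$, the competitive ratio of \hybrid is at most $\lambda(1+\eta k+\epsilon)+(1-\lambda)c_A$.
\end{theorem}

\begin{proof}
Charge the bins of \pp as in Theorem~\ref{th:main}, now with $g=\lceil\lambda n/m\rceil$. When a charged item of size $x$ arrives, $\mathtt{ppcount}(x)\ge ga_x\ge\lambda nf'_x$ as before. Since the item starts a bin, we also have $\mathtt{ppcount}(x)\le\lambda\cdot\mathtt{count}(x)\le\lambda nf_x$. Each such item increases $\mathtt{ppcount}(x)$, so there are at most $\lambda n(f_x-f'_x)^++1$ of them. By~\eqref{eq:over}, \eqref{eq:n} and~\eqref{eq:m}, the number of bins used by \pp is thus at most
\[
gp+\lambda n\sum_x(f_x-f'_x)^++k\le\lambda(1+\eta k+\epsilon)\,|\opt(\sigma)|+km+k .
\]

When an item of size $x$ goes to $A$, the number of earlier items of that size given to $A$ is $\mathtt{count}(x)-\mathtt{ppcount}(x)<(1-\lambda)n_x$. Hence $A$ receives at most $\lceil(1-\lambda)n_x\rceil$ items of size $x$. By Lemma~\ref{le:scale}, its items fit in $(1-\lambda)|\opt(\sigma)|+\tau_k$ bins. For every fixed $\delta>0$, it therefore uses at most $(c_A+\delta)(1-\lambda)|\opt(\sigma)|+O(1)$ bins. Adding the two costs and letting $\delta\to0$ proves the claim.
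\end{proof}

\section{Applications \& Extensions}\label{sec:ext}

\subsection{Virtual Machine Placement}

When items are virtual machines and bins are hosts, the number of items that fit in a bin is often much smaller than $k$. The following corollary strengthens Theorem~8 of AKS.

\begin{corollary}
If no more than $r\le k$ input items fit in a bin, then Theorems~\ref{th:main} and~\ref{th:hybrid} hold with $\eta r$ in place of $\eta k$.
\end{corollary}

\begin{proof}
In both proofs, use $n\le r\,|\opt(\sigma)|$ instead of~\eqref{eq:n}.
\end{proof}

\subsection{A Profile of Quadratic Size}

The number $\tau_k$ is at least the number of partitions of $k$, so~\eqref{eq:m} calls for a profile of size superpolynomial in $k$. This can be avoided by a standard fact: a linear program with $k$ equality constraints, non-negative variables and a finite optimum has an optimal solution with at most $k$ non-zero variables \citep{S86}.

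\begin{corollary}\label{co:size}
Theorems~\ref{th:main} and~\ref{th:hybrid} hold for every integer $m\ge2k^2/\epsilon$.
\end{corollary}

\begin{proof}
Let $t_x$ be the number of items of size $x$ in type $t$. Minimize $\sum_ty_t$ over real $y\ge0$, subject to $\sum_ty_tt_x=n_x$ for all $x$. The packing $\opt(\sigma)$ gives a feasible solution, so some solution has at most $k$ non-zero entries and satisfies $\sum_ty_t\le|\opt(\sigma)|$. With these $y_t$, the rounding in Lemma~\ref{le:scale} adds at most $k$ bins. We may therefore replace $\tau_k$ by $k$ in the lemma, in both proofs, and in~\eqref{eq:m}.
\end{proof}

\section{Conclusion}

The guarantee of \pp follows from two counts: one for the items that the prediction misses, and one for the items that it wrongly announces. Neither count uses the numerical values of the sizes. Inequality~\eqref{eq:sum} thus holds for any packing problem with $k$ kinds of items and $\tau_k$ feasible bin types, provided that each item fits in a bin alone and that removing items from a bin preserves feasibility. This includes vector packing with finitely many kinds of items, a discrete case of an extension proposed by AKS. We have not addressed the best tradeoff between consistency and robustness over all algorithms, which is a natural direction for further work.

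\begin{thebibliography}{99}

\bibitem[Angelopoulos et~al.(2023)]{AKS23}
Angelopoulos, S., Kamali, S., \& Shadkami, K. (2023).
Online bin packing with predictions.
\emph{Journal of Artificial Intelligence Research}, 78, 1111--1141.
Preliminary version in IJCAI 2022. Statement numbers refer to arXiv:2102.03311.

\bibitem[Ayyadevara et~al.(2022)]{ADKS22}
Ayyadevara, N., Dabas, R., Khan, A., \& Sreenivas, K.~V.~N. (2022).
Near-optimal algorithms for stochastic online bin packing.
arXiv:2205.03622.

\bibitem[Berg and Kamali(2024)]{BK24}
Berg, M., \& Kamali, S. (2024).
Online bin covering with frequency predictions.
In \emph{Proceedings of SWAT}, LIPIcs 294, Article 10. arXiv:2401.14881.

\bibitem[Fernandez de la Vega and Lueker(1981)]{FL81}
Fernandez de la Vega, W., \& Lueker, G.~S. (1981).
Bin packing can be solved within $1+\epsilon$ in linear time.
\emph{Combinatorica}, 1(4), 349--355.

\bibitem[Gilmore and Gomory(1961)]{GG61}
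Gilmore, P.~C., \& Gomory, R.~E. (1961).
A linear programming approach to the cutting-stock problem.
\emph{Operations Research}, 9(6), 849--859.

\bibitem[Karmarkar and Karp(1982)]{KK82}
Karmarkar, N., \& Karp, R.~M. (1982).
An efficient approximation scheme for the one-dimensional bin-packing problem.
In \emph{Proceedings of FOCS}, 312--320.

\bibitem[Lykouris and Vassilvitskii(2018)]{LV18}
Lykouris, T., \& Vassilvitskii, S. (2018).
Competitive caching with machine learned advice.
In \emph{Proceedings of ICML}.

\bibitem[Schrijver(1986)]{S86}
Schrijver, A. (1986).
\emph{Theory of Linear and Integer Programming}. Wiley.

\end{thebibliography}

\end{document}
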